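\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\bbZ{\mathbb{Z}}
\def\bbQ{\mathbb{Q}}
\def\bfk{\mathbf{k}}
\def\bfx{\mathbf{x}}
\def\bfa{\mathbf{a}}
\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\Nm{\mathrm{N}}

\begin{document}

\title{Orbits of solutions of generalized Markov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the generalized Markov equation with an arbitrary
coefficient $k$ on the right hand side.
We parametrize all coefficients for which it has positive integer solutions,
together with all mutation orbits of solutions.
This answers a question of Chen and Huang.
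We also prove that solutions exist for only a vanishing proportion of the
values of $k$ allowed by descent,
and that deciding their existence is NP-complete under randomized reductions.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Markov \cite{Markov80} and Hurwitz \cite{Hurwitz07},
the equation
\begin{align}
x_1^2+x_2^2+x_3^2=kx_1x_2x_3
\end{align}
has positive integer solutions only for $k=1,3$, and in each case
they form one orbit under the three Vieta involutions.
Gyoda and Matsushita \cite{Gyoda23} added mixed terms with integer
coefficients $k_1,k_2,k_3\geq 0$, which leads to the
{\em generalized Markov equation}
\begin{align}
\label{eq:gm}
x_1^2+x_2^2+x_3^2+k_1x_2x_3+k_2x_3x_1+k_3x_1x_2=kx_1x_2x_3.
\end{align}
Its Vieta involutions are the mutations of a generalized cluster algebra
in the sense of Chekhov and Shapiro \cite{Chekhov14}.
It was proved in \cite{Gyoda23} that for $k=k_1+k_2+k_3+3$
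all positive solutions lie in the orbit of $(1,1,1)$.

Other values of $k$ behave differently.
Chen and Huang \cite{Chen26} recently treated the case
$(k_1,k_2,k_3)=(2,0,0)$. They found that solutions exist exactly for
$1\leq k\leq 5$, and that there is more than one orbit for $k=1,3$.
They then posed the general problem \cite[Question 7.1]{Chen26}:
for arbitrary $k_1,k_2,k_3$,
classify the values of $k$ for which \eqref{eq:gm} has a positive integer
solution, and find all orbits.

In this paper we solve this problem.
We let the coefficients of the exchange polynomials vary and keep
the smallest point of an orbit fixed.
This yields a bijective parametrization of all solvable equations and all of their
orbits, in which no Diophantine equation is left to be solved
(Theorem \ref{thm:class}).
Two further results describe the resulting set of values of $k$.
Put $K=k_1+k_2+k_3+3$. All of these values lie in $[1,K]$, but,
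in contrast with the example of \cite{Chen26},
there are only $O(K^{3/4+\ve})$ of them (Theorem \ref{thm:sparse}).
Moreover, recognizing them is NP-complete under randomized reductions
(Theorem \ref{thm:np}).
Thus, unless $\mathrm{NP}=\mathrm{coNP}$, the parametrization cannot be replaced by
an efficient criterion in terms of congruences and prime factorizations.

The descent in Section 2 is the classical one, as used in
\cite{Hurwitz07,Gyoda23,Chen26}.
For reduction theory and finiteness theorems on related cubic surfaces,
see \cite{Ghosh22,Whang20}.
NP-completeness for binary quadratic equations goes back to
Manders and Adleman \cite{Manders78}, and the use of randomly chosen primes
in such reductions to \cite{Adleman77}.
Our analytic input consists of the results of \cite{Weiss83,Thorner19}
on primes in ray classes.

\section{Generalized Markov equations}

This section sets up the descent for an arbitrary value of $k$.

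\subsection{Mutations of solutions}
We fix $\bfk=(k_1,k_2,k_3)\in\bbZ_{\geq0}^3$ and write $K=k_1+k_2+k_3+3$.
The letters $i,j,l$, when they appear together, satisfy $\{i,j,l\}=\{1,2,3\}$.
For $\bfx=(x_1,x_2,x_3)\in\bbZ_{>0}^3$ let
\begin{align}
\label{eq:T}
T_{\bfk}(\bfx)=\frac{x_1^2+x_2^2+x_3^2}{x_1x_2x_3}
+\frac{k_1}{x_1}+\frac{k_2}{x_2}+\frac{k_3}{x_3}.
\end{align}

\begin{defn}
A triple $\bfx\in\bbZ_{>0}^3$ is a {\em solution of level $k$\/}
if $T_{\bfk}(\bfx)=k$ is an integer, that is, if \eqref{eq:gm} holds.
It is {\em primitive\/} if $\gcd(x_1,x_2,x_3)=1$.
A positive integer $k$ is {\em admissible\/} for $\bfk$
if a solution of level $k$ exists.
\end{defn}

The {\em mutation\/} $\mu_i$ replaces the coordinate $x_i$ of a solution of level $k$ with
\begin{align}
\label{eq:mut}
x_i'=\frac{x_j^2+k_ix_jx_l+x_l^2}{x_i}
=kx_jx_l-k_jx_l-k_lx_j-x_i.
\end{align}
This is the second root of \eqref{eq:gm} as an equation in $x_i$.
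The first expression shows that it is positive, and the second that it is an integer.
Hence $\mu_i$ is an involution on the solutions of level $k$.
By an {\em orbit\/} we mean an orbit of the group
generated by $\mu_1,\mu_2,\mu_3$. Permutations of coordinates are not included.

\begin{lem}
\label{lem:scale}
The solutions of level $k$ are exactly the triples $g\bfx$,
where $g\geq1$ and $\bfx$ is a primitive solution of level $gk$.
The coordinates of a primitive solution are pairwise coprime.
\end{lem}
\begin{proof}
The first claim follows from $T_{\bfk}(g\bfx)=T_{\bfk}(\bfx)/g$.
By \eqref{eq:gm}, a prime dividing $x_j$ and $x_l$ divides $x_i^2$,
which gives the second.
\end{proof}

\subsection{Reduced solutions}

\begin{defn}
A solution $\bfx$ is {\em reduced\/} if $x_i\leq x_i'$ for all $i$, or equivalently, if
\begin{align}
\label{eq:red}
x_i^2\leq x_j^2+k_ix_jx_l+x_l^2\qquad(i=1,2,3).
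\end{align}
\end{defn}

The condition \eqref{eq:red} is unchanged when $\bfx$ is scaled.

\begin{prop}
\label{prop:unique}
Each orbit contains exactly one reduced solution.
\end{prop}
\begin{proof}
If $x_i'<x_i$, then $x_i^2>x_j^2+x_l^2$, so $x_i$ is strictly
the largest coordinate. A nonreduced solution $\bfx$ therefore has exactly one mutation
which lowers the sum of the coordinates. Call the result $\delta(\bfx)$.
Iterating $\delta$, we reach a reduced solution $\rho(\bfx)$.
If $\bfx'=\mu_i(\bfx)$, then $\bfx'=\bfx$, or $\bfx'=\delta(\bfx)$, or $\bfx=\delta(\bfx')$.
So $\rho$ is constant on each orbit. Since $\rho$ fixes every reduced solution,
the claim follows.
\end{proof}

In terms of
\begin{align}
\label{eq:kappa}
\kappa=kx_3-k_3,
\end{align}
the equation \eqref{eq:gm} reads
\begin{align}
\label{eq:conic}
x_1^2+x_2^2+x_3^2+x_3(k_2x_1+k_1x_2)=\kappa x_1x_2.
\end{align}
In particular, $\kappa\geq3$ for every solution.
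In the next statement, the ordering of the coordinates is achieved
by permuting the indices of $\bfx$ and $\bfk$ simultaneously.

\begin{prop}
\label{prop:bound}
Let $\bfx$ be a reduced solution of level $k$ with $x_1\geq x_2\geq x_3$. Then
\begin{align}
\label{eq:bound}
(\kappa-2)x_2\leq(k_1+k_2+1)x_3,\qquad kx_3\leq K,\qquad x_1\leq 2K^2.
\end{align}
\end{prop}
\begin{proof}
Since $x_2\leq x_1\leq x_1'$, we have
\begin{align}
0\leq(x_2-x_1)(x_2-x_1')=(2-\kappa)x_2^2+(k_1+k_2)x_2x_3+x_3^2.
\end{align}
Together with $x_3\leq x_2$, this gives the first inequality.
That in turn gives $\kappa\leq k_1+k_2+3$, which is the second.
It follows that $x_3\leq K$ and $x_2\leq K^2$.
Then \eqref{eq:red} gives $x_1^2\leq 3K^4$.
\end{proof}

\subsection{Example}
\label{subsec:ex}
Let $\bfk=(1,1,1)$, so that $K=6$, and let $\bfx$ be a primitive reduced solution
with $x_1\geq x_2\geq x_3$.
Each $x_i$ divides $x_j^2+x_jx_l+x_l^2$ with $x_j$ and $x_l$ coprime,
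so it is prime to $10$. By \eqref{eq:bound}, $x_3=1$ or $3$.

If $x_3=3$, then $\kappa=5$ and $x_2=3$, which contradicts coprimality.
If $x_3=1$, then $x_2=1$ or $3$. In the latter case $x_1$ would be a divisor
of $13$ with $9\leq x_1^2\leq13$, which is impossible.
Hence $x_2=1$, and \eqref{eq:red} gives $x_1=1$.
The admissible values are thus $k=1,2,3,6$, with one orbit for each.

\section{Structure of orbits}

We first prove the auxiliary statements needed for the three main theorems.
The theorems are then proved in Section \ref{subsec:main}.

\subsection{Minimal coefficients}
Here we fix a triple and ask for which $\bfk$ it is a reduced solution.

\begin{defn}
Let $\bfx\in\bbZ_{>0}^3$ have pairwise coprime coordinates.
Let $\alpha_i(\bfx)$ be the least integer $a\geq0$ such that
\begin{align}
\label{eq:alpha}
ax_jx_l\equiv-(x_j^2+x_l^2)\pmod{x_i},
\qquad
ax_jx_l\geq x_i^2-x_j^2-x_l^2.
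\end{align}
We call $\alpha(\bfx)=(\alpha_i(\bfx))_{i=1}^3$ the {\em minimal coefficients\/}
of $\bfx$, and we put $\nu(\bfx)=T_{\alpha(\bfx)}(\bfx)$.
\end{defn}

The congruence in \eqref{eq:alpha} determines one residue class modulo $x_i$,
so $\alpha_i(\bfx)$ exists and is obtained by the Euclidean algorithm.

\begin{prop}
\label{prop:cone}
The number $\nu(\bfx)$ is a positive integer.
The triple $\bfx$ is a reduced solution for $\bfk$ if and only if
\begin{align}
\label{eq:cone}
k_i=\alpha_i(\bfx)+m_ix_i\qquad(i=1,2,3)
\end{align}
with integers $m_i\geq0$. Its level is then $\nu(\bfx)+m_1+m_2+m_3$.
\end{prop}
\begin{proof}
By coprimality, $T_{\bfk}(\bfx)$ is an integer if and only if the left hand side
of \eqref{eq:gm} is divisible by each $x_i$.
This is the congruence in \eqref{eq:alpha} for $a=k_i$.
The inequality in \eqref{eq:alpha} for $a=k_i$ is \eqref{eq:red}.
The nonnegative integers satisfying both conditions form the progression
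$\alpha_i(\bfx)+x_i\bbZ_{\geq0}$.
The level is read off from \eqref{eq:T}.
\end{proof}

\subsection{Solutions with one coordinate fixed}
We will use the divisor bound $\tau(n)=O_\ve(n^\ve)$.
The following is the standard count of integer points of bounded size on a conic.

\begin{lem}
\label{lem:conic}
Fix $1\leq x_3\leq K$ and $3\leq\kappa\leq K$.
Then \eqref{eq:conic} has $O_\ve(K^\ve)$ integer solutions with
$1\leq x_1,x_2\leq2K^2$.
\end{lem}
\begin{proof}
Put $\Delta=\kappa^2-4$ and
\begin{align}
U=\Delta x_1-x_3(\kappa k_1+2k_2),\qquad V=\Delta x_2-x_3(\kappa k_2+2k_1).
\end{align}
Then \eqref{eq:conic} becomes
\begin{align}
U^2-\kappa UV+V^2=-N,\qquad N=\Delta x_3^2(k_1^2+\kappa k_1k_2+k_2^2+\Delta)>0.
\end{align}
Let $\theta$ be a root of $t^2-\kappa t+1$. It is a real quadratic integer,
and $U-V\theta$ has norm $-N$.
The ring of integers of $\bbQ(\theta)$ has at most $\tau(N)$ ideals of norm $N$,
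and $N\leq K^{O(1)}$.
Both conjugates of $U-V\theta$ have absolute value between $K^{-O(1)}$ and $K^{O(1)}$.
The fundamental unit of any real quadratic field is at least $(1+\sqrt5)/2$,
so each ideal has $O(\log K)$ such generators.
\end{proof}

\subsection{A family governed by divisors}

\begin{prop}
\label{prop:div}
Let $M\geq\kappa\geq6$ be integers.
Then $k=4M+\kappa$ is admissible for $\bfk=(M-\kappa,2,4M)$ if and only if
$M$ has a positive divisor of the form
\begin{align}
\label{eq:form}
d=\kappa uv-u^2-v^2\qquad(u,v\in\bbZ).
\end{align}
\end{prop}
\begin{proof}
Suppose that $k$ is admissible, and let $\bfx$ be a reduced solution of level $k$.
If $x_i\geq x_j\geq x_l$, then \eqref{eq:red} gives
$x_i/(x_jx_l)\leq\sqrt{k_i+2}\leq\sqrt K$,
while $x_j/(x_ix_l)$ and $x_l/(x_ix_j)$ are at most $1$.
Since $K\leq5M$, the assumption $x_3\geq2$ in \eqref{eq:T} would give
\begin{align}
4M+\kappa\leq\sqrt{5M}+2+(M-\kappa)+2+2M.
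\end{align}
This is false for $M\geq\kappa\geq6$. Hence $x_3=1$.

For $x_3=1$, the number \eqref{eq:kappa} is the given $\kappa$.
With $w=x_1+1$ and $y=x_2$, the equation \eqref{eq:conic} becomes
\begin{align}
\label{eq:wy}
\kappa wy-w^2-y^2=My.
\end{align}
Write $y=hu$ and $w=hv$ with $h=\gcd(y,w)$, and define $d$ by \eqref{eq:form}.
Then $hd=Mu$. Thus $d>0$, and $d$ divides $M$ because $\gcd(d,u)=1$.

Conversely, let $M=gd$ with $d>0$ as in \eqref{eq:form}.
Then $uv>0$, and we may assume that $u,v>0$.
The numbers $w=guv$ and $y=gu^2$ satisfy \eqref{eq:wy}.
If $w=1$, then $M=\kappa-2$, which is excluded.
So $(w-1,y,1)$ is a solution of level $k$.
\end{proof}

\subsection{Exact covers and prime systems}
Let $\vp=(1+\sqrt5)/2$ and $\calO=\bbZ[\vp]$.
We write $\bar\xi$ for the conjugate of $\xi$ and $\Nm(\xi)=\xi\bar\xi$ for its norm.
The ring $\calO$ is a principal ideal domain with units $\pm\vp^j$, and $\Nm(\vp)=-1$.
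In particular, every nonzero ideal has a totally positive generator.
For a prime number $m$ we set
\begin{align}
\label{eq:theta}
\theta=\vp^{2m},\qquad \kappa=\theta+\theta^{-1},\qquad
\eta=\theta-\theta^{-1},\qquad Q=\eta^2=|\Nm(\eta)|.
\end{align}
Then $\bar\eta=-\eta$ and $\eta\calO=(\vp^{4m}-1)\calO$.
By comparing the coefficients of $\vp$, one finds that
\begin{align}
\label{eq:order}
\bbZ[\theta]=\{\xi\in\calO\mid \xi\equiv\bar\xi \bmod \eta\}
=\{\xi\in\calO\mid \xi-\bar\xi\in\eta\bbZ\}.
\end{align}

\subsubsection{The encoding}
Given subsets $S_1,\dots,S_r$ of $\{1,\dots,n\}$, the {\em exact cover problem\/}
asks whether some of them form a partition of $\{1,\dots,n\}$.
It is NP-complete \cite{Karp72}.
Put $t=n+r$, and define vectors $\bfa_i=(a_{is})_{s=1}^t\in\bbZ^n\oplus\bbZ^r$ by
\begin{align}
\bfa_0=(1,\dots,1),\qquad \bfa_i=(\chi_i,e_i),\qquad
\bfa_{r+i}=(0,e_i)\qquad(1\leq i\leq r),
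\end{align}
where $\chi_i$ is the indicator vector of $S_i$ and $e_i$ is the $i$th unit vector.
An exact cover exists if and only if
\begin{align}
\label{eq:cover}
\bfa_0=\sum_{i=1}^{2r}\ve_i\bfa_i\qquad\text{for some }\ve_i\in\{0,\pm1\}.
\end{align}
Indeed, the last $r$ coordinates force $\{\ve_i,\ve_{r+i}\}=\{0,1\}$.

Let $\ell_1<\dots<\ell_t$ be the first $t$ primes congruent to $\pm1$ modulo $5$.
Choose totally positive $\omega_s\in\calO$ with $\Nm(\omega_s)=\ell_s$ and
$\omega_s,\bar\omega_s\leq\vp\sqrt{\ell_s}$. We set
\begin{align}
\gamma_0=\vp\prod_{s=1}^t\omega_s,\qquad
\gamma_i=\prod_{s=1}^t\omega_s^{a_{is}}\quad(i\geq1),\qquad
\Gamma=\prod_{i=0}^{2r}\max(|\gamma_i|,|\bar\gamma_i|).
\end{align}
Among the $\gamma_i$, only $\gamma_0$ has negative norm.

We call a prime number $m$ {\em suitable\/} if $m>\ell_t$ and $\vp^m>4\Gamma$.
For suitable $m$, each $\gamma_i$ is prime to $\eta$.
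For if $\omega_s$ divided $\eta$, the order of $\vp$ modulo $\omega_s$ would divide
$\gcd(4m,\ell_s-1)$, hence $4$. This is impossible, as $\vp^4-1=\sqrt5\,\vp^2$.

\begin{defn}
A {\em prime system\/} for a suitable $m$ is a tuple $(\pi_0,\dots,\pi_{2r})$
of totally positive elements of $\calO$ such that
\begin{itemize}
\item the norms $p_i=\Nm(\pi_i)$ are distinct prime numbers greater than $\kappa$,
\item $\pi_i\equiv\vp^{2j_i}\gamma_i\pmod\eta$ for some integers $0\leq j_i<2m$.
\end{itemize}
\end{defn}

\begin{prop}
\label{prop:encode}
Given a prime system, let $M=p_0\cdots p_{2r}$.
Then $M$ has a positive divisor of the form \eqref{eq:form}
if and only if an exact cover exists.
\end{prop}
\begin{proof}
We have $\Nm(u-v\theta)=u^2-\kappa uv+v^2$.
So such a divisor exists if and only if some $\xi\in\bbZ[\theta]$
has a negative norm dividing $M$.

Let $\xi^{[1]}=\xi$, $\xi^{[0]}=1$, and $\xi^{[-1]}=\bar\xi$.
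Since $M$ is squarefree, the elements of $\calO$ with negative norm dividing $M$ are
\begin{align}
\pm\vp^{j}\prod_{i=0}^{2r}\pi_i^{[\ve_i]}\qquad(j\text{ odd},\ \ve_i\in\{0,\pm1\}).
\end{align}
By \eqref{eq:order}, membership in $\bbZ[\theta]$ depends only on the class modulo $\eta$.
Replacing each $\pi_i$ with $\vp^{2j_i}\gamma_i$ changes the exponent of $\vp$
by an even integer. Hence the divisor exists if and only if
\begin{align}
\label{eq:beta}
\beta=\vp^{j}\prod_{i=0}^{2r}\gamma_i^{[\ve_i]}\in\bbZ[\theta]
\end{align}
for some odd $j$ and some $\ve_i\in\{0,\pm1\}$.

Suppose that \eqref{eq:cover} holds. Take those $\ve_i$, together with
$\ve_0=-1$ and $j=1$.
Then $\omega_s$ and $\bar\omega_s$ occur in $\beta$ with the same exponent,
and $\vp\bar\vp=-1$. So $\beta\in\bbZ$, and \eqref{eq:beta} holds.

Conversely, suppose that \eqref{eq:beta} holds.
As $\theta=\vp^{2m}$ is a unit of $\bbZ[\theta]$, we may assume that $|j|\leq m$. Then
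\begin{align}
|\beta-\bar\beta|\leq2\vp^m\Gamma<\vp^{2m}/2<\eta,
\end{align}
so $\beta=\bar\beta$ by \eqref{eq:order}.
In particular $\Nm(\beta)>0$, and since $j$ is odd, this forces $\ve_0\neq0$.
Comparing the exponents of $\omega_s$ and $\bar\omega_s$ in $\beta$, we obtain
$\sum_{i=0}^{2r}\ve_i\bfa_i=0$.
Multiplication by $-\ve_0$ gives \eqref{eq:cover}.
\end{proof}

\subsubsection{Finding a prime system}
Let $\mathfrak q$ be a nonzero ideal of $\calO$ of norm $q$.
Consider the Hecke $L$-functions of the characters of the narrow ray class group
modulo $\mathfrak q$, and let $h$ be the order of this group.
We have $h\leq q$.
We use the following two results, specialized to the field $\bbQ(\sqrt5)$.
The constants $c_1,c_2>0$ are absolute.
\begin{itemize}
\item[(A)] At most one of these $L$-functions has a real zero in the interval
$[1-c_1/\log(2q),1)$ \cite[Section 1]{Weiss83}.
\item[(B)] For $X\geq(2q)^{c_2}$, each narrow ray class contains at least
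$(\mathrm{Li}(X)-\mathrm{Li}(X^{b}))/(2h)$ prime ideals of norm at most $X$.
Here $b\in(1/2,1)$ is the possible exceptional real zero of one of these $L$-functions,
and the term with $b$ is omitted if there is none.
This is the lower bound contained in \cite[Theorem 1.4]{Thorner19},
applied to the narrow ray class field.
\end{itemize}
To avoid an exceptional zero, we work with two moduli at once.

\begin{lem}
\label{lem:primes}
There are absolute constants $c,C>0$ with the following property.
Let $m\neq m'$ be prime numbers, let $(\eta,Q)$ and $(\eta',Q')$ be
the corresponding data in \eqref{eq:theta}, and let $X\geq(QQ')^C$.
After interchanging $m$ and $m'$ if necessary, for each $\gamma\in\calO$ prime to $\eta$
there are at least $cX/(Q\log X)$ prime ideals of norm at most $X$
having a totally positive generator congruent to $\gamma$ modulo $\eta$.
\end{lem}
\begin{proof}
We have $\eta\calO+\eta'\calO=(\vp^4-1)\calO=\sqrt5\,\calO$.
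There are only finitely many narrow ray class characters modulo $\sqrt5$.
So we can choose an absolute constant $0<c_0\leq c_1$ such that none of their
$L$-functions vanishes on $I=[1-c_0/\log(2QQ'),1)$.

Suppose that a character modulo $\eta$ and a character modulo $\eta'$
both had an $L$-function vanishing somewhere on $I$.
By (A) for $\mathfrak q=\eta\eta'\calO$, they would come from the same primitive character.
The finite part of its conductor would divide $\sqrt5$, contrary to the choice of $c_0$.

We may therefore assume that no $L$-function modulo $\eta$ vanishes on $I$.
For large $C$, the zero $b$ in (B) then satisfies $X^b\leq X/4$.
Now apply (B) to the class of a totally positive element congruent to $\gamma$.
\end{proof}

\begin{prop}
\label{prop:find}
There is a randomized algorithm which, given $S_1,\dots,S_r$, finds a suitable $m$
and a prime system for it. Both have size polynomial in $t$,
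and the expected running time is polynomial in $t$.
\end{prop}
\begin{proof}
The numbers $\ell_t$ and $\log\Gamma$ are bounded by polynomials in $t$.
Hence the $\omega_s$, and two suitable primes $m\neq m'$ bounded by a polynomial in $t$,
are found by direct search.
Put $X=(QQ')^C$, where $C$ is a sufficiently large absolute integer.
Then $\log X$ is polynomial in $t$.
We run the following procedure for $m$ and for $m'$ in parallel,
and stop as soon as one of the two runs ends.
It suffices to analyze the run for which Lemma \ref{lem:primes} applies, say the one for $m$.

Suppose that $\pi_0,\dots,\pi_{i-1}$ have been found.
For $0\leq j<2m$, choose $\rho_j\equiv\vp^{2j}\gamma_i\pmod\eta$ with both conjugates
of size $O(\eta)$, by rounding the coordinates of $\vp^{2j}\gamma_i/\eta$.
Choose $j$ at random, and form
\begin{align}
\label{eq:sample}
\pi=\rho_j+\eta(A+B\vp)
\end{align}
with random integers $|A|,|B|\leq c_3\sqrt X/\eta$, where $c_3$ is a large absolute constant.
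Accept $\pi$ as $\pi_i$ if it is totally positive and its norm is a prime number
greater than $\kappa$ and different from $p_0,\dots,p_{i-1}$. Otherwise, try again.
Each test takes polynomial time \cite{Agrawal04}.

Take a prime ideal counted in Lemma \ref{lem:primes} for $\gamma=\gamma_i$.
Multiplying its generator by a power of $\vp^2$, we can make both conjugates at most $\vp\sqrt X$.
Since $\vp^{4m}\equiv1\pmod\eta$, this generator is of the form \eqref{eq:sample}.
It is rejected only if its norm is not prime, is at most $\kappa$, or was already used.
This excludes $O(\sqrt X)$ ideals, which is less than half of them for large $C$.
There are $O(mX/Q)$ choices of $(j,A,B)$ in total.
So each trial succeeds with probability at least a constant times $1/(m\log X)$.
\end{proof}

\subsection{Main theorems}
\label{subsec:main}
Let $\calP(\bfk)$ be the set of pairwise coprime triples $\bfx\in\bbZ_{>0}^3$ such that
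$k_i\in\alpha_i(\bfx)+x_i\bbZ_{\geq0}$ for $i=1,2,3$.
Our first theorem answers \cite[Question 7.1]{Chen26}.

\begin{thm}
\label{thm:class}
\textup{(i)} Take any pairwise coprime triple $\bfx\in\bbZ_{>0}^3$,
any integers $m_1,m_2,m_3\geq0$, and any factorization into positive integers
\begin{align}
\nu(\bfx)+m_1+m_2+m_3=gk.
\end{align}
Put $k_i=\alpha_i(\bfx)+m_ix_i$.
Then $g\bfx$ is a solution of \eqref{eq:gm}.
Every pair consisting of an equation \eqref{eq:gm} and an orbit of its positive
integer solutions arises from exactly one such choice.

\textup{(ii)} For fixed $\bfk$, the set $\calP(\bfk)$ is contained in $[1,2K^2]^3$.
A number $k$ is admissible if and only if it divides $T_{\bfk}(\bfx)$
for some $\bfx\in\calP(\bfk)$, and then $k\leq K$.
The orbits of level $k$ are represented, without repetition, by
\begin{align}
\frac{T_{\bfk}(\bfx)}{k}\,\bfx
\qquad(\bfx\in\calP(\bfk),\ \ k\mid T_{\bfk}(\bfx)).
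\end{align}
\end{thm}
\begin{proof}
By Proposition \ref{prop:unique}, the orbits of level $k$ correspond bijectively
to the reduced solutions of level $k$.
By Lemma \ref{lem:scale}, each of these is uniquely of the form $g\bfx$,
where $\bfx$ is a pairwise coprime reduced solution of level $gk$.
Such triples are described by Proposition \ref{prop:cone}.
This proves (i) and, together with Proposition \ref{prop:bound}, also (ii).
\end{proof}

\begin{thm}
\label{thm:sparse}
For every $\ve>0$ the following bounds hold uniformly in $\bfk$.

\textup{(i)} The number of orbits of level $k$ is $O_\ve(K^{1+\ve}/k)$.

\textup{(ii)} The number of admissible values of $k$ is $O_\ve(K^{3/4+\ve})$.

In particular, there are only finitely many $\bfk$ for which
all of $1,\dots,K$ are admissible.
\end{thm}
\begin{proof}
At the cost of a factor $6$, it is enough to consider reduced solutions
with $x_1\geq x_2\geq x_3$. We use Proposition \ref{prop:bound} throughout.

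(i) There are at most $K/k$ choices of $x_3$. Each determines $\kappa\leq K$,
and Lemma \ref{lem:conic} applies.

(ii) Put $H=K^{3/4}$. We may assume that $H\geq4$.
At most $H$ values of $k$ satisfy $k\leq H$.
So let $k>H$, which implies $x_3\leq K/H$.

Suppose first that $\kappa\leq H$.
Then $k$ divides the positive integer $\kappa+k_3\leq K$.
This leaves $O_\ve(HK^\ve)$ values of $k$.

Suppose next that $\kappa>H$.
Then $x_2\leq Kx_3/(\kappa-2)\leq2K^2/H^2$,
so there are at most $2K^3/H^3=2H$ pairs $(x_2,x_3)$.
For each pair, $x_1$ divides $x_2^2+k_1x_2x_3+x_3^2$, which leaves
$O_\ve(K^\ve)$ choices. Since $\bfx$ determines $k$,
we again obtain $O_\ve(HK^\ve)$ values.
\end{proof}

\begin{thm}
\label{thm:np}
Consider the problem of deciding, from $k_1,k_2,k_3,k$ written in binary,
whether \eqref{eq:gm} has a positive integer solution.
This problem is in $\mathrm{NP}$.
Every problem in $\mathrm{NP}$ reduces to it by a randomized algorithm which
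always returns an equivalent instance and runs in expected polynomial time.
This remains true under the restriction $k_2=2$.
\end{thm}
\begin{proof}
By Propositions \ref{prop:unique} and \ref{prop:bound},
a solvable equation has a solution in $[1,2K^2]^3$.
So the problem is in NP.

Given an instance of the exact cover problem, find a suitable $m$ and a prime system
by Proposition \ref{prop:find}.
Let $\kappa$ be as in \eqref{eq:theta} and $M=p_0\cdots p_{2r}$.
Then $M\geq\kappa\geq6$, and we output
\begin{align}
(k_1,k_2,k_3,k)=(M-\kappa,\,2,\,4M,\,4M+\kappa).
\end{align}
By Propositions \ref{prop:div} and \ref{prop:encode},
this equation is solvable if and only if an exact cover exists.
\end{proof}

\begin{rem}
A prime system can be guessed and verified in polynomial time.
Hence, if the unsolvability of \eqref{eq:gm} had certificates of polynomial size,
so would the nonexistence of exact covers, and we would have $\mathrm{NP}=\mathrm{coNP}$.
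Prime factorizations can also be guessed and verified.
So, unless $\mathrm{NP}=\mathrm{coNP}$, no polynomial time criterion decides
admissibility, even if it may factor integers at no cost.
We do not know whether the reduction can be made deterministic.
\end{rem}

\subsection{Example}
We list the data of Theorem \ref{thm:class} for some small triples, where $a\geq2$.
Permuting $\bfx$ permutes $\alpha(\bfx)$ and leaves $\nu(\bfx)$ unchanged.
\begin{align*}
\begin{array}{c|cccccc}
\bfx&(1,1,1)&(a,1,1)&(3,2,1)&(4,3,1)&(5,4,1)&(5,3,2)\\
\hline
\alpha(\bfx)&(0,0,0)&(a^2-2,0,0)&(2,0,0)&(2,1,0)&(2,2,0)&(2,1,0)\\
\nu(\bfx)&3&2a&3&3&3&2
\end{array}
\end{align*}
The first column occurs for every $\bfk$, with level $K$. This is the orbit studied in
\cite{Gyoda23}, and it is the only primitive one in Section \ref{subsec:ex}.
For $\bfk=(2,0,0)$ the table gives $(1,1,1)$, $(2,1,1)$, $(3,2,1)$, $(3,1,2)$,
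of levels $5,4,3,3$.
Their multiples represent exactly the nine orbits found in \cite{Chen26}.

The second column shows that each factorization $k_1+2=aa'$ with $a\leq a'$
produces an admissible value $a+a'+k_2+k_3$.
There are thus at least $\tau(k_1+2)/2$ admissible values, so the bound in
Theorem \ref{thm:sparse}(ii) cannot be replaced by a power of $\log K$.
We do not claim that the exponent $3/4$ is optimal.

\end{document}
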